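# On Structural Stability of Filippov Systems in Dimension Four and Higher: The Two-Fold Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which generic two-fold singularities of a Filippov system are locally structurally stable, in every dimension $n\ge4$. If no nearby orbit joins the two sliding regions, a generic two-fold is topologically equivalent to a family of three-dimensional normal forms. If such orbits accumulate at the two-fold, it is unstable, and no finite-parameter list of normal forms classifies its perturbations. For the invisible two-fold with an invariant double cone we give a complete topological invariant. This singularity is never stable when $n=4$, and it is generically stable when $n\ge5$.

## 1. Introduction

A Filippov system consists of two smooth vector fields separated by a hypersurface $\Sigma$. In dimension $n\ge3$, both fields can be tangent to $\Sigma$ at the same point in a persistent way. The simplest such point is the two-fold singularity. Attracting and repelling sliding meet there, so any theory of structural stability for these systems has to account for it.

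Structural stability in the plane is treated in [BPS, GST]. The two-fold in dimension three was studied by Filippov [Fi], Teixeira [Te], Jeffrey and Colombo [JC], and Gomide and Teixeira [GT1]. Recent work on generic one-parameter families [ETT] is also three-dimensional.

Much less is known for $n\ge4$, where two-folds form a manifold of dimension $n-3$. Filippov extended part of his analysis to this setting. The closest earlier work is that of Colombo and Jeffrey [CJ], who obtained an $n$-dimensional normal form and analyzed its leading-order dynamics. The classification in higher dimension is pointed out as unresolved in [GT1]; see [CBHJ] for the wider open questions on dimension. Two questions arise. Which two-folds are structurally stable? Is the system topologically equivalent to its leading-order part? We know of no earlier complete answer in any dimension $n\ge4$, and we answer both questions for generic two-folds.

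Our method comes from the semi-local theory of Gomide and Teixeira [GT2]. They construct an equivalence first on the sliding regions, and then transport it along the foliations generated by the two fields. They also compare the sliding field with its pull-back from the other sliding region, and in dimension three they ask that these two fields be transversal. For $n\ge4$ this pair generically spans a non-integrable plane field, which forces every equivalence to be smooth somewhere. When the two sliding regions are not joined, their construction can be carried out, provided it is controlled asymptotically along the invariant manifolds of the return map.

We borrow three further ideas: the rigidity of $3$-webs of Dufour and Jean [DJ] (see also [DK]), the use of matching functions as in [GR], and the rescaling argument behind Palis's modulus [Pa].

Sections 2–4 introduce the objects, and Section 5 states the results. Section 6 treats the sliding dynamics. Sections 7–9 prove the theorems, and Section 10 describes what remains open.

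## 2. Preliminaries

### 2.1. Filippov Systems

Let $M$ be an $n$-manifold and $f:M\to\mathbb R$ a smooth function with regular value $0$. Put $\Sigma=f^{-1}(0)\neq\emptyset$ and $M^\pm=\{\pm f\ge0\}$. A **Filippov system** is a pair $Z=(X,Y)$ of $C^\infty$ vector fields, with $X$ acting on $M^+$ and $Y$ on $M^-$. These pairs form a Baire space $\Omega$ in the compact-open $C^\infty$ topology.

The crossing, stable sliding and unstable sliding regions of $\Sigma$ are
$$\Sigma^c=\{Xf\,Yf>0\},\qquad \Sigma^{ss}=\{Xf<0<Yf\},\qquad \Sigma^{us}=\{Yf<0<Xf\}.$$
The **normalized sliding field**
$$F=(Yf)X-(Xf)Y$$
is smooth and tangent to $\Sigma$. Sliding motion follows the orbits of $F$ in $\Sigma^{ss}$ and of $-F$ in $\Sigma^{us}$. Primes always refer to a second system, and derivatives are written with $D$ or $\partial$.

### 2.2. Two-Fold Singularities

**Definition 1.** A point $p\in\Sigma$ is a **two-fold** if $Xf(p)=Yf(p)=0$, $X^2f(p)\,Y^2f(p)\ne0$, and $Xf|_\Sigma$, $Yf|_\Sigma$ have independent differentials at $p$.

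Near $p$ the two-folds form a manifold $S$ of dimension $d=n-3$. Put $\epsilon_X=-\operatorname{sgn}X^2f$ and $\epsilon_Y=\operatorname{sgn}Y^2f$. A fold is **invisible** if its sign is $+1$ and **visible** otherwise. The **parameters** of the folds of $X$ and $Y$ are the functions on $S$
$$\alpha=\frac{XYf}{\sqrt{|X^2f\,Y^2f|}},\qquad \beta=\frac{-YXf}{\sqrt{|X^2f\,Y^2f|}}.$$

They do not change when $X$ and $Y$ are multiplied by positive functions, so we assume $|X^2f|=|Y^2f|=1$ on $S$. On $\Sigma$ we use coordinates $x=-Xf$, $y=Yf$, $s\in\mathbb R^d$, centered at $p$. We write $(r,\omega)$ for polar coordinates in $(x,y)$. The closures of $\Sigma^{ss}$ and $\Sigma^{us}$ are $K=\{x,y\ge0\}$ and $-K=\{x,y\le0\}$.

On $S$ we have $Xx=\epsilon_X$, $Xy=\alpha$, $Yx=\beta$ and $Yy=\epsilon_Y$. Hence $F=yX+xY$ takes the form
$$\binom{\dot x}{\dot y}=N(s)\binom xy+O(r^2),\qquad \dot s=O(r),\qquad N=\begin{pmatrix}\beta&\epsilon_X\\ \epsilon_Y&\alpha\end{pmatrix}.\tag{1}$$

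An invisible fold defines a smooth involution of $\Sigma$, which exchanges the endpoints of short orbit arcs. The flight times are $-2x$ and $-2y$ to first order, so
$$\begin{aligned}\phi_X(x,y,s)&=(-x,\;y-2\alpha x,\;s)+x\,(O(r),O(r),O(1)),\\ \phi_Y(x,y,s)&=(x-2\beta y,\;-y,\;s)+y\,(O(r),O(r),O(1)).\end{aligned}\tag{2}$$

### 2.3. Results Used Without Proof

**(V)** [V] Near a fold of $X$ there are coordinates $(t,\zeta,w)$ in which the oriented orbits are the $t$-lines. In them, $M^+=\{\zeta\ge t^2\}$ for an invisible fold and $M^+=\{\zeta\le t^2\}$ for a visible one.

**(IM)** [Fe, HPS] Let $S$ be a normally hyperbolic manifold of equilibria of a smooth flow, or of fixed points of a smooth diffeomorphism. For every finite $k$, its local stable manifold is $C^k$ and is $C^k$-fibered by the strong stable manifolds of the points of $S$. The same holds for the unstable manifold.

**(RP)** [PT] Near a point $p\in S$, such a diffeomorphism is topologically conjugate to the product of $\mathrm{id}_S$ with its normal linear part at $p$.

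## 3. Topological Equivalences

### 3.1. Local Equivalence

**Definition 2.** An **equivalence** between $Z|_U$ and $Z'|_{U'}$ is a homeomorphism $h:U\to U'$ that respects $M^+$, $M^-$, $\Sigma^{ss}$ and $\Sigma^{us}$. It must also match the oriented arcs of $X$ in $M^+$, of $Y$ in $M^-$, and of sliding motion with those of $Z'$.

**Definition 3.** $Z$ is **locally structurally stable at $p$** if, for each neighborhood $V$ of $p$, every $Z'$ close enough to $Z$ has a point $p'\in V$ such that the germs $(Z,p)$ and $(Z',p')$ are equivalent.

### 3.2. Extension from the Switching Manifold

**Lemma 1.** *Let $Z,Z'$ have two-folds at $p,p'$ with the same signs $\epsilon_X,\epsilon_Y$. Let $H:(\Sigma,p)\to(\Sigma,p')$ be a germ of homeomorphism that preserves the signs of $x$ and $y$, matches the oriented sliding arcs, and conjugates the involutions of the invisible folds. Then $H$ extends to an equivalence.*

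*Proof.* Use (V) for $X$ and $X'$. Then $(t,w)$ are coordinates on $\Sigma$, and $H=(T,W)$, where $T$ has the sign of $t$.

For an invisible fold, $T$ is odd and $W$ is even in $t$. Put $h(at,t^2,w)=(aT,T^2,W)$ for $t\ge0$ and $|a|\le1$.

For a visible fold, put $h(t\pm\ell,t^2,w)=(T\pm\ell,T^2,W)$ for $\pm t\ge0$ and $\ell\ge0$. For $\zeta\le0$, put $h(t,\zeta,w)=(t,\zeta,W(0,w))$. These formulas agree on $\zeta=0$.

In both cases $h$ is continuous on $M^+$ and matches orbits, and the same construction applied to $H^{-1}$ gives its inverse. The side $M^-$ is treated in the same way. ∎

**Remark 1.** A germ of homeomorphism $H$ of the boundary of a quadrant $[0,\infty)^2\times\mathbb R^d$ extends to the quadrant by $q+\ell e\mapsto H(q)+\ell e$, where $e=(1,1,0)$. We call this **filling** the quadrant.

## 4. Connections and Frozen Models

**Definition 4.** A **connection** is a trajectory from $q\in\Sigma^{us}$ to $\hat q\in\Sigma^{ss}$ made of finitely many arcs of $X$ and $Y$, with interiors off $\Sigma$ and junctions in $\Sigma^c$.

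Nearby connections define a local diffeomorphism $P:(\Sigma,q)\to(\Sigma,\hat q)$. Thus there are two distinguished vector fields near $q$, namely $F$ and $G=P^*F$.

**Definition 5.** A two-fold is

- **simple** if both folds are visible, or if exactly one is invisible and its parameter is negative;
- a **diabolo** if both folds are invisible, $\alpha,\beta<0$ and $\alpha\beta>1$;
- **connecting** if some invisible fold has positive parameter, or if both folds are invisible and $\alpha\beta<1$.

It is **generic** if $\alpha\beta\notin\{0,1\}$, $|\alpha-\beta|\ne2$ and, when $n\ge5$, the map $(\alpha,\beta):S\to\mathbb R^2$ has rank $2$ at $p$.

Genericity is an open and dense condition on the $2$-jet at a two-fold. Every generic two-fold is of exactly one of the three types.

**Lemma 2.** *Every neighborhood of a connecting two-fold contains a connection.*

*Proof.* It suffices to find a connection for the linear parts of (2) at $p$. The finitely many strict inequalities involved then persist at small scale.

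If $\epsilon_X=1$ and $\alpha>0$, any point with $2\alpha x<y<0$ is sent by $\phi_X$ into the interior of $K$. The case $\epsilon_Y=1$, $\beta>0$ is symmetric.

Suppose both folds are invisible and $\alpha\beta<1$. Choose an interior point of $-K$ whose images under the two involutions never lie on an axis, and apply $\phi_X$ and $\phi_Y$ alternately. Assume that $K$ is never reached. Then the values $y_k$ of $y$ after the successive $Y$-arcs are all positive. The matrix of $\phi_Y\phi_X$ has determinant $1$ and trace $4\alpha\beta-2$, so
$$y_{k+1}-2y_k+y_{k-1}=4(\alpha\beta-1)y_k<0.$$
A positive concave sequence is nondecreasing. The second differences are therefore bounded away from zero, which contradicts positivity. ∎

**Definition 6.** The **frozen model** of $(Z,p)$ is the system on $\mathbb R^3\times\mathbb R^d$ given by $f=z$ and
$$X_0=\epsilon_X\partial_x+\alpha(s)\partial_y-x\partial_z,\qquad Y_0=\beta(s)\partial_x+\epsilon_Y\partial_y+y\partial_z.$$

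It is a family of three-dimensional normal forms with parameter $s$. Formulas (1) and (2) hold for it without error terms.

## 5. Main Goal and Statement of the Main Results

Our goal is the following criterion. Throughout, $n\ge4$.

**Theorem A (Stability).** *A Filippov system is locally structurally stable at a generic two-fold $p$ if and only if*

1. *$p$ is simple, or*
2. *$p$ is a diabolo and $n\ge5$.*

It follows from two results that describe the equivalence classes themselves.

**Theorem B (Reduction and classification).**

1. *At a generic simple two-fold, and at every diabolo, $Z$ is equivalent to its frozen model.*
2. *Two diabolos $(Z,p)$ and $(Z',p')$ are equivalent if and only if $(\alpha',\beta')\circ g=(\alpha,\beta)$ for some germ of homeomorphism $g:(S,p)\to(S',p')$.*

**Theorem C (Connections admit no normal forms).** *Let $(Z_\mu)$ be a smooth family of $n$-dimensional Filippov systems with finitely many parameters. There is a residual set $\mathcal R\subset\Omega$ such that, for every $Z\in\mathcal R$:*

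1. *$Z|_U$ is not equivalent to any $Z_\mu|_{U'}$ if either restriction contains a connection;*
2. *$Z|_U$ is not equivalent to a restriction of any frozen model if it contains a connection.*

**Corollary D.** *No system is locally structurally stable at a point all of whose neighborhoods contain connections. If $M$ is closed, the systems with a connection form a nonempty $C^0$-open set that contains no structurally stable system.*

For smooth flows, in contrast, structurally stable systems are $C^0$-dense [dO].

## 6. Sliding Equivalences

### 6.1. Decomposition into Sectors

**Proposition 1.** *Let $F$ have the form (1). Assume that each eigenline of $N(0)$ meeting $K\setminus S$ belongs to a simple nonzero eigenvalue. Let $F'$ have the same form, with $N'(0)$ close to $N(0)$. Then there is a germ of homeomorphism of $K$ that is the identity on $S$, preserves both faces, and matches the oriented orbits of $F$ and $F'$.*

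*Proof.* In polar coordinates $F$ is smooth up to $r=0$, and
$$\dot r=r\,(R(\omega,s)+O(r)),\qquad \dot\omega=\Theta(\omega,s)+O(r),\qquad \dot s=O(r).$$
The zeros of $\Theta(\cdot,0)$ are the eigenlines, and the axes are not among them. At an eigenline with eigenvalue $\mu$ we have $R=\mu$ and $\partial_\omega\Theta=\hat\mu-\mu$, where $\hat\mu$ is the other eigenvalue.

Cut $K$ by hypersurfaces $\omega=\text{const}$ into a thin sector around each eigenline and **transit** sectors on which $\Theta\ne0$. The same decomposition, with the same signs, serves for $F'$. In a thin sector, reverse time if necessary so that $\mu<0$. Then $r$ decreases along orbits. Call the sector **nodal** if $\hat\mu<\mu$, and **saddle** otherwise. At most one sector is nodal.

*Transit sectors.* Here $dr/d\omega$ and $ds/d\omega$ are $O(r)$. A point is determined by $\omega$ and by the point where its orbit meets a chosen side. So any homeomorphism of that side which is the identity on $S$ extends to an equivalence preserving $\omega$.

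*Saddle sectors.* Taking $r$ as the independent variable gives
$$r\,\frac{d\omega}{dr}=g_1(r,\omega,s),\qquad \frac{ds}{dr}=g_2(r,\omega,s).$$
The functions $g_i$ are smooth, and $\partial_\omega g_1\le-c$ for some $c\in(0,1)$. As $r$ increases, solutions enter through the sides and stay in the sector. For the difference of two solutions on $[r_0,r]$, the first equation gives
$$|\Delta\omega(r)|\le C(r_0/r)^c+C\max_{[r_0,r]}|\Delta s|.$$
The second equation and Gronwall's inequality then give
$$|\Delta\omega(r)|+|\Delta s(r)|\le C\big(|\Delta s(r_0)|+(r_0/r)^c\big).\tag{3}$$
Consequently, solutions whose initial points tend to $q\in S$ converge, locally uniformly in $r>0$, to a solution $\gamma_q$. By (3), it is the only solution in the sector that tends to $q$ as $r\to0$.

Let $\mathcal B$ be the union of the two sides, including $S$. For $q\in\mathcal B$ and small $\ell\ge0$, let $\Phi(q,\ell)$ be the point of radius $r(q)+\ell$ on the solution issuing from $q$. For $q\in S$ this solution is $\gamma_q$.

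The map $\Phi$ is injective, and it is continuous by (3) and the boundedness of $g_2$. Its image is a neighborhood of the origin in the sector. Indeed, when $r$ decreases, a solution either reaches a side or converges to a point of $S$. Hence $\Phi$ is a germ of homeomorphism, and so is the map $\Phi'$ defined by $F'$.

Given a homeomorphism of one side that is the identity on $S$, extend it by the identity on the other side, obtaining $H_0$. Then $\Phi'\circ(H_0\times\mathrm{id})\circ\Phi^{-1}$ is an equivalence of the sector.

*The nodal sector.* Both eigenvalues are negative. By (IM), we may replace $s$ by the coordinate of the forward limit point. This changes $s$ by $O(r)$ and makes $\dot s=0$. Do the same for $F'$.

Every orbit in the part $0<r\le\varepsilon$ of the sector enters exactly once, through a side or through $r=\varepsilon$. It then remains there as $r\to0$. Let $H$ be the identity on the entrance set, and extend it along orbits so that it preserves $r$. It also preserves $s$, so it extends continuously by the identity on $S$, as does its inverse.

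To finish, start with the nodal sector, or with the identity on a face of $K$ if there is none. Then extend across the adjacent sectors one at a time. ∎

We need a sharper statement at a diabolo.

**Lemma 3.** *At a diabolo, choose $s$ so that $\dot s=0$, and let $F'$ be the sliding field of the frozen model. The homeomorphism of Proposition 1 can be chosen to preserve $r$ and $s$, with $\omega\circ H-\omega\to0$ uniformly as $r\to0$.*

*Proof.* The matrix $N$ is symmetric and negative definite, so $R<0$ everywhere. Both faces are entrances, and $\Theta$ has a single zero $\omega_*(s)$ in $[0,\pi/2]$. The nodal construction therefore applies to all of $K$.

With $\tau=-\log r$ as time, the two equations for $\omega$ differ by $O(e^{-\tau})$. Given $\delta>0$, there are $T$ and $r_0$ such that any solution of either equation that has spent time $T$ in $\{r\le r_0\}$ lies within $\delta$ of $\omega_*(s)$.

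Consider a point of radius $r\le r_0e^{-T}$. If its orbit entered more than $T$ units earlier, then $|\omega\circ H-\omega|\le2\delta$. Otherwise the two solutions started at the same point, of radius at most $e^Tr$, and Gronwall's inequality gives $|\omega\circ H-\omega|\le C_Tr$. ∎

Both statements also apply to $-K$, because $(x,y)\mapsto(-x,-y)$ does not change $N$.

### 6.2. Simple Two-Folds

**Proposition 2.** *Let $p$ be a generic simple two-fold of $Z$. Every two-fold $(Z',p')$ with the same signs, and with $(\alpha',\beta')(p')$ close to $(\alpha,\beta)(p)$, is equivalent to $(Z,p)$.*

*Proof.* Suppose both folds are visible. Then $N$ has distinct real eigenvalues and determinant $\alpha\beta-1\ne0$. Define $H$ on $\pm K$ by Proposition 1, fill the two crossing quadrants, and apply Lemma 1.

By symmetry, it remains to treat $\epsilon_X=1$, $\epsilon_Y=-1$, $\alpha<0$. The slopes of the eigenlines solve $m^2+(\beta-\alpha)m+1=0$. By genericity, a positive root occurs only if $\alpha-\beta>2$. In that case the roots are distinct and $\det N=\alpha\beta+1>0$. So Proposition 1 again defines $H$ on $\pm K$.

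By (2), $y\circ\phi_X=y+x(2|\alpha|+O(r))$. The half-space $x\ge0$ is thus the union of three consecutive wedges:
$$K,\qquad \{y\le0\le y\circ\phi_X\},\qquad \phi_X(-K).$$
On the third, put $H=\phi_X'H\phi_X$. The middle one is a quadrant in the coordinates $(-y,\,y\circ\phi_X,\,s)$, and we fill it. Extend $H$ to $x\le0$ by equivariance. This agrees with the original definition on $-K$, and Lemma 1 applies. ∎

## 7. Proof of Theorem B

Proposition 2 proves part 1 for simple two-folds. From now on in this section, $p$ is a diabolo.

### 7.1. The Return Map

Put $A=-\alpha$ and $B=-\beta$. Define $\theta(s)>0$ by $\cosh\theta=\sqrt{AB}$, and put $\lambda=e^{2\theta}$. Set
$$u=\sqrt A\,x+e^{\theta}\sqrt B\,y,\qquad v=\sqrt A\,x+e^{-\theta}\sqrt B\,y.$$
In the coordinates $(u,v,s)$, the involutions of the frozen model and their product $\phi_0=\phi_X^0\phi_Y^0$ are
$$\phi_Y^0=(v,u,s),\qquad \phi_X^0=(\lambda v,\lambda^{-1}u,s),\qquad \phi_0=(\lambda u,\lambda^{-1}v,s).$$
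Moreover $K=\{v\le u\le\lambda v\}$, and $x$ is a positive multiple of $\lambda v-u$.

For $Z$, the return map $\phi=\phi_X\phi_Y$ has $S$ as a normally hyperbolic manifold of fixed points. Since $\phi_Y\phi\,\phi_Y=\phi^{-1}$, the involution $\phi_Y$ exchanges its invariant manifolds $W^s$ and $W^u$.

By (IM), there is a $C^3$ function $\tilde u=u+O(r^2)$ that defines $W^s$. Then $\tilde v=\tilde u\circ\phi_Y=v+O(r^2)$ defines $W^u$. Invariance of these hypersurfaces gives
$$\tilde u\circ\phi=\lambda(s)\,\tilde u\,(1+O(r)),\quad \tilde v\circ\phi=\lambda(s)^{-1}\tilde v\,(1+O(r)),\quad s\circ\phi=s+O(r).\tag{4}$$

### 7.2. Construction of the Homeomorphism

We construct a germ $H$, equal to the identity on $S$, that conjugates both involutions to those of the frozen model. On $\pm K$ it is given by Lemma 3.

**Step 1: the quadrant $Q=\{\tilde u,\tilde v>0\}$.** By (2), $x\circ\phi_Y=x+y(2B+O(r))$, and $x\circ\phi$ has the opposite sign to this function. Hence
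$$\mathcal D:=K\cup\phi_Y(K)=\{x\ge0,\ x\circ\phi\le0\}.$$

On $Q$, the map $\phi$ multiplies $\tilde u/\tilde v$ by $\lambda^2+O(r)$. Also, $x>0$ where $\tilde u/\tilde v\le\lambda^{1/2}$, and $x<0$ where $\tilde u/\tilde v\ge\lambda^{3/2}$. So $x$ changes sign exactly once along an orbit in $Q$, and $\mathcal D\setminus S$ is a fundamental domain. Its two faces are identified by $\phi$.

Put $H=\phi_Y^0H\phi_Y$ on $\phi_Y(K)$, and then
$$H(\phi^kw)=\phi_0^kH(w)\qquad(w\in \mathcal D,\ k\in\mathbb Z).$$
This is consistent because $H$ preserves the faces of $K$, each of which is fixed by the corresponding involution. The resulting map is continuous and injective on $Q$, and it conjugates both involutions. By Lemma 3, for $w\in \mathcal D\setminus S$ with $r(w)\to0$,
$$u(Hw)=\tilde u(w)(1+o(1)),\qquad v(Hw)=\tilde v(w)(1+o(1)),\qquad s(Hw)=s(w)+O(r(w)).\tag{5}$$

**Step 2: the boundary of $Q$.** By the symmetry $\phi_Y$, it suffices to consider points $z=\phi^kw$ with $w\in \mathcal D$ and $k\ge0$. Along this orbit segment $r$ is comparable to $\tilde u$. Thus, for some $\nu<1$,
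$$r(\phi^{-i}z)\le C\nu^ir(z),\qquad |s(\phi^{-i}z)-s(w)|\le C\nu^ir(z)\qquad(0\le i\le k).$$
In particular, the segment stays near $p$ when $z$ is near $p$. Multiplying the factors in (4) gives
$$s(w)=s(z)+O(r(z)),\qquad \lambda(s(w))^k\,\tilde u(w)=\tilde u(z)\,(1+O(r(z))).\tag{6}$$

We have $k=O(|\log r(w)|)$, so the error in $s$ in (5) changes $\lambda^k$ by a factor $1+o(1)$. Therefore
$$u(Hz)=\lambda(s(w))^k\tilde u(w)(1+o(1)),\quad v(Hz)=O(r(w)),\quad s(Hz)=s(w)+O(r(w)).\tag{7}$$
By (6) and (7), $H$ is continuous at $S$.

Now let $z\in W^u$ with $\tilde u(z)>0$, and put
$$\bar s(z)=\lim_{i\to\infty}s(\phi^{-i}z),\qquad \bar u(z)=\lim_{i\to\infty}\lambda(\bar s(z))^i\,\tilde u(\phi^{-i}z).$$
By (IM), the level sets of $\bar s$ are the strong unstable curves. On each of them, $\bar u$ is the Koenigs linearizing coordinate of a one-dimensional expansion. So $(\bar u,\bar s)$ is injective, and $\bar u>0$.

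Let $z_j=\phi^{k_j}w_j\in Q$ tend to $z$. Then $k_j\to\infty$ and $r(w_j)\to0$. Applying (6) to $\phi^{-i}z_j$, with $i$ fixed, gives
$$s(w_j)=s(\phi^{-i}z_j)+O(\nu^i),\qquad \lambda(s(w_j))^{k_j}\tilde u(w_j)=\lambda(s(w_j))^i\,\tilde u(\phi^{-i}z_j)\,(1+O(\nu^i)).$$
Let $j\to\infty$ and then $i\to\infty$. By (7), $H(z_j)\to(\bar u(z),0,\bar s(z))$.

Thus $H$ extends continuously and injectively to $\overline Q$. The quadrant $\{\tilde u,\tilde v\le0\}$ is treated in the same way, starting from $-K$.

**Step 3: the other two quadrants.** By (RP), there are continuous coordinates $(a,b,s_*)$ in which $\phi=(\lambda(0)a,\,b/\lambda(0),\,s_*)$. We may arrange that $s_*=s$ on $S$, and that $a,b$ have the signs of $\tilde u,\tilde v$.

On the boundary of $\{a\ge0\ge b\}$, the map $H$ is already a conjugacy and is the identity on $S$. It preserves the limit points of orbits, so it has the form
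$$(a,0,s_*)\mapsto(\eta_1(a,s_*),0,s_*),\qquad (0,b,s_*)\mapsto(0,\eta_2(b,s_*),s_*).$$
Extend it by $(a,b,s_*)\mapsto(\eta_1(a,s_*),\eta_2(b,s_*),s_*)$. This is a continuous injective conjugacy from $\phi$ to $\phi_0$. On the last quadrant, put $H=\phi_Y^0H\phi_Y$.

The map $H$ is now continuous and injective near $p$, so it is a germ of homeomorphism by invariance of domain. It conjugates $\phi_Y$ and $\phi$, and hence $\phi_X$. It preserves the faces of $\pm K$, and hence the signs of $x$ and $y$. Lemma 1 completes the proof of part 1.

### 7.3. Invariance of the Parameters

**Proposition 3.** *Let $h$ be an equivalence between the germs of two frozen diabolos, and let $g=h|_S$. Then $(\alpha',\beta')\circ g=(\alpha,\beta)$.*

*Proof.* The map $h$ preserves $K$ and $S$, and it conjugates the involutions. Fix $s$. Unprimed quantities are evaluated at $s$ and primed ones at $g(s)$.

The slice of $K$ over $s$ consists of the points whose sliding orbits tend to $s$. So $h$ maps it to the slice over $g(s)$. By equivariance and continuity, the same holds for the slice of the quadrant $u,v\ge0$. We work in these planar slices.

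**Step 1: rescaling.** We have $h(u,0)=(\eta(u),0)$ and $h(0,v)=(0,\eta(v))$, where $\eta$ is increasing and $\eta(\lambda u)=\lambda'\eta(u)$. This relation extends $\eta$ to $(0,\infty)$.

Put $h_k(w)=\lambda'^k\,h(\lambda^{-k}w)$. For small $w=(u,v)$ we have $\phi_0^k(\lambda^{-k}w)=(u,\lambda^{-2k}v)$. So $h_k(w)$ and $h(u,\lambda^{-2k}v)$ have the same first coordinate. The second coordinate is handled symmetrically, and we obtain
$$h_k(u,v)\longrightarrow(\eta(u),\eta(v)).\tag{8}$$
Since $h_k(\lambda w)=\lambda'h_{k-1}(w)$, this holds for all $u,v>0$.

**Step 2: a functional equation.** Let $\mu_2<\mu_1<0$ be the eigenvalues of $N$, and let $\ell_1,\ell_2$ be corresponding linear eigenfunctions. The eigenline of $\mu_1$ is $\ell_2=0$. It meets the interior of $K$ in a ray $u=e^cv$, with $c>0$. We take $\ell_1>0$ on $K\setminus\{0\}$.

The sliding orbit through a point $w$ of the wedge $v\le u<e^cv$ comes from a point $(T(w),T(w))$ of the face $u=v$. The function $T$ is a first integral, homogeneous of degree one. Hence
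$$T=\text{const}\cdot\ell_1^{1+\rho}|\ell_2|^{-\rho},\qquad \rho=\frac{-\mu_1}{\mu_1-\mu_2}>0.$$
Thus $\log T(e^{V+\delta},e^V)=V+\psi(\delta)$ for $0\le\delta<c$, where
$$\psi(\delta)=(1+\rho)\log\ell_1(e^\delta,1)-\rho\log(e^c-e^\delta)+\text{const}.\tag{9}$$

The maps $h_k$ match sliding arcs and preserve the face $u=v$. By (8), $T'(h_kw)\to\eta(T(w))$. Since $T'$ tends to infinity at the ray $u=e^{c'}v$, the limit (8) lies in the primed wedge, and $T'(\eta(u),\eta(v))=\eta(T(u,v))$. With $E(t)=\log\eta(e^t)$, this reads
$$E(V+\psi(\delta))=E(V)+\psi'\big(E(V+\delta)-E(V)\big).\tag{10}$$

**Step 3: $E$ is affine.** Write $E(t)=\kappa t+\Pi(t)$, where $\kappa=\log\lambda'/\log\lambda$ and $\Pi$ is continuous and periodic. Letting $\delta\uparrow c$ in (10) gives $E(V+c)-E(V)=c'$.

Put $\Delta(V,\varepsilon)=E(V+c)-E(V+c-\varepsilon)$. By (9), $\psi(c-\varepsilon)=-\rho\log\varepsilon+\text{const}+o(1)$. So (10) yields, uniformly in $V$,
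$$\rho'\log\Delta(V,\varepsilon)=\kappa\rho\log\varepsilon-\Pi\big(V+\psi(c-\varepsilon)\big)+\Pi(V)+\text{const}+o(1).\tag{11}$$
Hence every increment of $E$ over a short interval of length $\varepsilon$ is comparable to $\varepsilon^{\kappa\rho/\rho'}$. Summing over a partition of $[0,1]$ into equal parts shows that $\kappa\rho=\rho'$. In particular, $E$ is bi-Lipschitz.

Choose $V$ so that $E$ has a positive derivative at $V+c$. By (11), $\Pi(V+\psi(c-\varepsilon))$ converges as $\varepsilon\to0$. Its argument tends continuously to infinity, so the periodic function $\Pi$ is constant.

**Step 4: recovering $A$ and $B$.** Equation (10) now says that $\psi'(\kappa\delta)=\kappa\psi(\delta)$. Thus $(D\psi')(\kappa\delta)=D\psi(\delta)$. By (9), $D\psi$ is meromorphic on $\mathbb C$, and its poles with negative residue are exactly $c+2\pi i\mathbb Z$. Comparing these poles gives $\kappa=1$ and $c=c'$. In particular $\theta=\theta'$, so $AB=A'B'$.

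On the eigenline of $\mu_1$ we have $y/x=B+\mu_1$. Therefore
$$e^c=\frac{1+e^\theta m}{1+e^{-\theta}m},\qquad m=\sqrt{\frac BA}\left(\frac{B-A}2+\sqrt{1+\frac{(B-A)^2}4}\right).$$
For fixed $AB$, this is strictly increasing in $B$. Hence $(A,B)=(A',B')$. ∎

### 7.4. Conclusion of the Proof

Section 7.2 replaces each diabolo by its frozen model, through an equivalence that is the identity on $S$. Proposition 3 then shows that the condition in part 2 is necessary. Conversely, given $g$, the map $(x,y,z,s)\mapsto(x,y,z,g(s))$ is an equivalence of the frozen models. ∎

## 8. Proof of Theorem C

### 8.1. Pairs of Vector Fields

The following tool reduces to the $3$-web argument of [DJ]. We include a full proof. A pair of vector fields is **bracket generating** if the fields and their iterated brackets span every tangent space.

**Proposition 4.** *Let $(F,G)$ and $(F',G')$ be pairs of smooth nowhere vanishing vector fields on open subsets of $\mathbb R^m$, with $m\ge3$, and let $(F,G)$ be bracket generating. A homeomorphism $h$ that matches the arcs of $F$ with those of $F'$, and the arcs of $G$ with those of $G'$, is a smooth diffeomorphism on some nonempty open set.*

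*Proof.* Call two smooth real-valued submersions $\tau,\tau'$ **matched** if $\tau'\circ h=\eta\circ\tau$ for a homeomorphism $\eta$ of intervals. We use the following fact, and its version with $F$ and $G$ exchanged.

$(*)$ If $\tau,\tau'$ are matched and $F\tau\equiv0$, then $G\tau$ and $(G'\tau')\circ h$ are nonzero on a dense open set.

Indeed, if either vanished on an open set, $\tau$ would be constant there along the arcs of both $F$ and $G$. All brackets would then annihilate $\tau$, which is impossible.

**Step 1: chains.** Let $\mathcal E(t_1,\dots,t_k)$ be the point reached from a base point by following $F$ and $G$ alternately for the times $t_1,\dots,t_k$. Inside any open set, and with either field first, there is a chain with $k=m$ at which $D\mathcal E$ is invertible. This is Krener's argument [Kr]. A submanifold of dimension $k<m$ parametrized by $\mathcal E$ is tangent to the last field used. It cannot be everywhere tangent to the other field, so one more step raises the rank.

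Choose such a chain ending with $F$. We have $h\circ \mathcal E=\mathcal E'\circ\chi$, where $\chi$ is a local homeomorphism of the times, and its first component depends only on $t_1$. So $\mathcal E'$ is locally injective. By the rank theorem, after moving the times slightly, $D\mathcal E'$ is invertible too. Invertibility does not depend on the last time, so we may take $t_m=t_m'=0$.

The functions $\tau=t_1\circ \mathcal E^{-1}$ and $\tau'=t_1'\circ \mathcal E'^{-1}$ are matched, and $F\tau\equiv0$. At the endpoint $G=\partial \mathcal E/\partial t_{m-1}$. Since $m\ge3$, we get $G\tau=0$ there, and likewise $G'\tau'=0$.

**Step 2: a web.** By Step 1 and $(*)$, there is an open set with a matched pair $\tau_1,\tau_1'$ such that $G\tau_1$ and $G'\tau_1'$ do not vanish. Apply Step 1 inside it to obtain $\tau_2,\tau_2'$. At the new endpoint $G\tau_2=0\ne G\tau_1$, so $d\tau_1$ and $d\tau_2$ are independent. The same holds for the primed functions.

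Using $(*)$ again, pass to an open set $\mathcal V$ on which these independences hold and all $G\tau_i$ and $G'\tau_i'$ are nonzero. Choose it so that $(\tau_1,\tau_2)(\mathcal V)$ is a product of intervals $I_1\times I_2$. Let $\eta_1,\eta_2$ be the matching homeomorphisms.

For $t$ near $\tau_1(q)$, let $\Lambda(q,t)$ be the value of $\tau_2$ at the point where the $G$-arc through $q$ meets $\tau_1=t$. Define $\Lambda'$ similarly. These functions are smooth, their $t$-derivatives do not vanish, and
$$\eta_2(\Lambda(q,t))=\Lambda'(h(q),\eta_1(t)).\tag{12}$$

Fix $q_0\in\mathcal V$ and $t_0=\tau_1(q_0)$. Put $\sigma=\Lambda(\cdot,t_0)$ and $\sigma'=\Lambda'(\cdot,\eta_1(t_0))$. Differentiating $\Lambda(q,\tau_1(q))=\tau_2(q)$ shows that $\sigma$ is a submersion near $q_0$, and the same holds for $\sigma'$. They are matched by $\eta_2$, and $G\sigma\equiv0$. By $(*)$, there is $q_1$ near $q_0$ with $F\sigma(q_1)\ne0$ and $F'\sigma'(hq_1)\ne0$.

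Parametrize the $F$-arc through $q_1$ as $q(a)$, with $a=\sigma$, and its image by $\sigma'$. Put $\Gamma(a,t)=\Lambda(q(a),t)$, and define $\Gamma'$ likewise. Then
$$\eta_2(\Gamma(a,t))=\Gamma'(\eta_2(a),\eta_1(t)).\tag{13}$$
Since $\Gamma(a,t_0)=a$, both partial derivatives of $\Gamma$ are nonzero near $t=t_0$. The same holds for $\Gamma'$ near $\eta_1(t_0)$.

**Step 3: $\eta_1$ and $\eta_2$ are smooth.** The monotone function $\eta_1$ is differentiable at some $t_*$ near $t_0$. Put $b(a)=\Gamma(a,t_*)$, a local diffeomorphism. By (13), $\eta_2$ is differentiable at every $b(a)$, and
$$D\eta_2(b(a))\,\partial_t\Gamma(a,t_*)=\partial_t\Gamma'(\eta_2(a),\eta_1(t_*))\,D\eta_1(t_*).$$
Equation (13) at $t=t_*$ expresses $\eta_2(a)$ as a smooth function of $\eta_2(b(a))$. So $\eta_2$ solves a smooth differential equation on an interval. Since $\eta_2$ is not constant, $D\eta_1(t_*)\ne0$, and $\eta_2$ is a smooth diffeomorphism on that interval.

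By (12), $\eta_1$ is a smooth diffeomorphism near $\tau_1(q)$ exactly when $\eta_2$ is one near $\tau_2(q)$. As $(\tau_1,\tau_2)$ takes every value in $I_1\times I_2$, both are smooth diffeomorphisms throughout.

**Step 4: $h$ is smooth.** Take a chain near $q_1$ with $D\mathcal E$ invertible. The image of each vertex lies on the $F'$-arc or $G'$-arc through the image of the previous vertex. Its position on that arc is fixed by $\sigma'\circ h=\eta_2\circ\sigma$ or by $\tau_1'\circ h=\eta_1\circ\tau_1$, respectively.

By induction and the implicit function theorem, $h\circ \mathcal E$ is smooth. Thus $h$ is smooth on an open set. Being injective, it is a diffeomorphism on a smaller one. ∎

### 8.2. The Residual Set

Put $m=n-1\ge3$, and choose a countable dense set $\mathcal Q\subset\Sigma$. Fix $q\in\mathcal Q$ and one of the two fields. Let $\mathcal O\subset\Omega$ be the open set of systems with a connection that leaves $q$ along that field.

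For $Z\in\mathcal O$, let $j(Z)$ be the $k$-jet of $(F,G)$ at $q$. It lies in a vector space $J$ of dimension $2md_k$, where $d_k=\binom{m+k}{m}$.

The map $j$ is continuous, and we claim that it is open. Take a vector field $W$ tangent to $\Sigma$ and supported near $q$. Add it to whichever of $X,Y$ the connection does not use at $q$. This leaves the germ of $P$ unchanged, and it changes $F$ near $q$ by a nonvanishing multiple of $W$. The same operation at $\hat q$ changes $G$. So the two jets can be varied freely and independently, which proves the claim.

We now exclude two subsets of $J$. The first is
$$J_1=\{\det(F,G,\mathrm{ad}_FG,\dots,\mathrm{ad}_F^{m-2}G)(q)=0\}.$$
For $k\ge m$ it is a proper algebraic subset, as the pair $F=\partial_1$, $G=\partial_2+x_1\partial_3+\dots+x_1^{m-2}\partial_m$ shows.

The second, $J_2$, consists of the jets of pairs $(a\,\xi^*F_\mu,\;b\,\xi^*G_\mu)$. Here $a,b$ are nonvanishing functions, and $\xi$ is a local diffeomorphism taking $q$ to the initial point of a connection of some $Z_\mu$. If $l$ is the number of parameters, then $J_2$ is a countable union of smooth images of manifolds of dimension
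$$l+md_{k+1}+2d_k.$$
Since $d_{k+1}/d_k\to1$ and $m+2<2m$, this is less than $\dim J$ for large $k$. So $J_2$ is a countable union of compact null sets.

Thus $J_1\cup J_2$ is meager, and so is its preimage under $j$. Let $\mathcal R$ be the complement in $\Omega$ of all these preimages, over all $q\in\mathcal Q$ and both choices of field.

### 8.3. Conclusion of the Proof

Let $h$ be an equivalence from $Z|_U$ to $Z'|_{U'}$, with $Z\in\mathcal R$. Suppose that one of the two restrictions contains a connection. We first check that some open set of connections is mapped to connections.

Nearby connections are mapped to concatenations of arcs from $\Sigma^{us}$ to $\Sigma^{ss}$. Each junction depends on the initial point through an open map. The interior in $\Sigma$ of the tangency set of a field is locally invariant under that field, so no arc from outside $\Sigma$ can begin or end in it. The boundary of the tangency set is nowhere dense. Hence, after a small displacement of the initial point, all junctions are transversal, as required.

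On this open set of initial points, $h$ conjugates the transition maps. So it matches the arcs of $(F,G)$ with those of $(F',G')$. Near a point of $\mathcal Q$, the pair $(F,G)$ is nonvanishing and bracket generating, because its jet is not in $J_1$. The fields $F',G'$ do not vanish at the image points, since those points lie on arcs. By Proposition 4, $h|_\Sigma$ is a diffeomorphism on an open set of initial points.

If $Z'=Z_\mu$, the jet of $(F,G)$ at a point of $\mathcal Q$ in this set lies in $J_2$, a contradiction. If $Z'$ is a frozen model, the coordinates $s$ are first integrals of both $F'$ and $G'$. This contradicts the bracket-generating property, since $d\ge1$. ∎

*Proof of Corollary D.* Apply Theorem C to the family consisting of the given system alone. The set $\mathcal R$ is dense, which gives both instability statements. A connection persists under $C^0$-small perturbations, because it is compact and meets $\Sigma$ transversally. Finally, a connecting two-fold can be placed in any chart centered on $\Sigma$, so systems with a connection exist by Lemma 2. ∎

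## 9. Proof of Theorem A

A generic simple two-fold is stable by Proposition 2, since two-folds persist and their parameters vary continuously. A connecting two-fold is unstable by Lemma 2 and Corollary D. It remains to consider a diabolo $p$.

**The case $n\ge5$.** The map $(\alpha,\beta)$ is a submersion at $p$. If $Z'$ is $C^2$-close to $Z$, then $S'$ is a graph over $S$, and $(\alpha',\beta')$ is $C^1$-close to $(\alpha,\beta)$. So there is a point $p'\in S'$ near $p$ at which $(\alpha',\beta')$ is a submersion and takes the value $(\alpha,\beta)(p)$. Two germs of submersions with the same value differ by a diffeomorphism of the source. By Theorem B, $(Z',p')$ is equivalent to $(Z,p)$.

**The case $n=4$.** Near $p$, choose fields $W_1,W_2$ tangent to $\Sigma$ that restrict to $\partial_y$ and $\partial_x$ on $\Sigma$. Replace $(X,Y)$ by $(X+aW_1,\,Y+bW_2)$, cut off outside a neighborhood of $p$. This leaves $S$ unchanged, as well as $X^2f$ and $Y^2f$ on $S$. It replaces $(\alpha,\beta)$ by $(\alpha+a,\beta+b)$.

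Now $S$ is a curve, so its image in $\mathbb R^2$ has measure zero. For almost every small $(a,b)$, the new parameters never take the value $(\alpha,\beta)(p)$ in a fixed neighborhood of $p$.

An equivalence must send $p$ to a point in the closures of both sliding regions, that is, to a point of $S$. By Theorem B, no such point near $p$ has a germ equivalent to $(Z,p)$. Hence $Z$ is unstable at $p$. ∎

## 10. Closing Remarks and Further Directions

Theorem A does not change if equivalences may exchange $M^+$ and $M^-$. One also applies the instability arguments to $(Y,X,-f)$, for which $\alpha$ and $\beta$ are exchanged.

Our theorems concern $n\ge4$, but Section 7 never uses $d\ge1$. Proposition 3 therefore disagrees with the stability of the three-dimensional diabolo asserted in [GT1, Theorem A], which we have not used. The constraint (10) comes from the continuity of an equivalence along $W^u$ and $W^s$.

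Corollary D also bears on a higher-dimensional version of the semi-local theory of [GT2]. A single connecting two-fold rules out stability around the whole switching manifold. The same applies to any tangency that is a limit of connecting two-folds.

We have not decided stability at the remaining nongeneric two-folds, or at higher-order tangencies of both fields that are not accumulated by connections. These cases are the next step toward a full local classification.
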